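\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[top=2cm,bottom=3cm,left=2cm,right=2cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\PU}{\mathcal U}
\newcommand{\arc}{\mathcal I}
\newcommand{\wt}{\widetilde}
\newcommand{\nb}[1]{\|#1\|_\bullet}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the optimal degree of the polynomial eigendecomposition of para-Hermitian matrices and the approximation of unitary loops}
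\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial eigendecomposition of a para-Hermitian matrix $H(z)$ is an approximation $H(z)\approx U(z)D(z)U(z)^P$ in which $U(z)$ is an exactly para-unitary Laurent polynomial and $D(z)$ is diagonal. We determine the degree that $U(z)$ must have. If $H(z)$ has degree $d$, then degree $Cd/\varepsilon$ suffices for a relative error $\varepsilon$ in the spectral norm, uniformly on the unit circle. The constant $C$ is absolute: it depends neither on the size of $H(z)$ nor on the separation of its eigenvalues. The bound is optimal up to the value of $C$. We also find the rate of convergence for every individual analytic $H(z)$. The best error at degree $m$ decays exponentially if the eigenvalues are analytic on the circle, and otherwise it has exact order $m^{-\kappa}$, where $\kappa-1$ is the best smoothness of a periodic labelling of the eigenvalues. Along the way we prove that every continuous loop in $SU(n)$ is approximated by para-unitary polynomials as well as by unconstrained polynomials, up to factors depending only on $n$ in the degree and in the error.
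\end{abstract}

\textbf{Keywords:} para-Hermitian, para-unitary, polynomial eigendecomposition, Rellich's theorem, filter bank, polynomial loop, Jackson's theorem

\textbf{MSC:} 15A23, 15A54, 15B57, 41A29, 42A10, 22E67

\section{Introduction}

In 1937, F. Rellich showed that collisions of eigenvalues do not prevent a one-parameter Hermitian family from being diagonalized analytically \cite{rellich,kato}.

\begin{theorem}[Rellich]\label{thm:rellich}
If the Hermitian matrix $H(\theta)$ depends analytically on $\theta\in\R$, then
\[H(\theta)=Q(\theta)\diag(\mu_1(\theta),\dots,\mu_n(\theta))Q(\theta)^*\]
for a unitary matrix $Q(\theta)$ and real functions $\mu_j(\theta)$ that are all analytic on $\R$.
\end{theorem}

When $H$ is a function of $z=e^{\ii\theta}$, the factors need not be periodic. Building on \cite{WPP,WPPC}, Barbarino and Noferini \cite{BN} proved that they can be chosen analytic in $z^{1/N}$ for some $N$, with $N=1$ whenever the eigenvalues are analytic in $z$. The object that is computed and implemented in signal processing is more rigid. It is the \emph{polynomial eigendecomposition} of McWhirter, Baxter, Cooper, Redif and Foster \cite{SBR2}, where the eigenvector matrix is replaced by a Laurent polynomial $U(z)$ that is exactly unitary on the unit circle $S^1$. Such a $U(z)$ is a lossless filter bank, and its degree governs the delay and the cost of the filters. The diagonalization can then only be approximate. Our main goal is to establish the precise relation between degree and accuracy. We prove that, if $H$ is an $n\times n$ para-Hermitian Laurent polynomial of degree $d$, then for every $m$ there are a para-unitary $U$ and a diagonal $D$, both of degree at most $m$, such that
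\begin{equation}\label{eq:main}
\|H-UDU^P\|_\infty\le C\,\frac dm\,\|H\|_\infty .
\end{equation}
Here $C$ is an absolute constant, so that the length of the filters need not grow with the number $n$ of channels. The order $d/m$ cannot be improved, even for $n=2$.

Two lines of research lead to this problem. The first is the theory of the polynomial eigendecomposition itself. The algorithms in \cite{SBR2,SMD} drive the off-diagonal coefficients to zero, and the growth of the degree during the iterations is their well-known drawback. Icart and Comon \cite{IC} showed that an exact polynomial decomposition may fail to exist and discussed approximate ones. If an analytic decomposition exists one may truncate it \cite{WPP}, but truncation destroys para-unitarity, and its accuracy is not uniform in $H$. We are not aware of an earlier sharp rate, even for fixed $n$. Besides \eqref{eq:main}, we determine the rate for each analytic $H$, and thus measure what the fractional powers in \cite{WPPC,BN} cost in terms of degree. The second line is approximation theory in loop groups. Polynomial loops are dense among the loops in $SU(n)$ \cite[Section 3.5]{PS}. For loops of H\"older smoothness $a$, Oswald and Shingel obtained the rate $m^{-a/(1+a)}$ if $a>1/2$ \cite{OS1}, and then $m^{-a+\epsilon}$ if $a>1$ \cite{OS2}, against Jackson's rate $m^{-a}$ for unconstrained polynomials. We close this gap by comparing the two approximation problems directly, for every continuous loop and every degree.

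The paper is organized as follows. Section \ref{sec:bg} fixes the notation and collects the known results that we use. Section \ref{sec:main} proves \eqref{eq:main} (Theorem \ref{thm:main}) and its optimality. Section \ref{sec:loops} treats the approximation of unitary loops (Theorem \ref{thm:loops}), and Section \ref{sec:rate} gives the rate for an individual analytic matrix (Theorem \ref{thm:rate}). Section \ref{sec:concl} contains some closing comments.

\section{Background material}\label{sec:bg}

We identify functions of $z=e^{\ii\theta}\in S^1$ with $2\pi$-periodic functions of $\theta$, and derivatives are taken with respect to $\theta$. We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_\infty$ for its supremum on $S^1$, and $[X,Y]=XY-YX$. The letters $C,c$ denote positive constants that may change from line to line. They are absolute unless we say otherwise.

\begin{definition}
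The para-Hermitian conjugate of $A(z)$ is $A(z)^P=A(1/\bar z)^*$; it equals $A(z)^*$ on $S^1$. A square matrix is para-Hermitian if $A^P=A$ and para-unitary if $A^PA=I$. A Laurent polynomial has degree at most $m$ if it has the form $\sum_{|j|\le m}A_jz^j$, with complex coefficients. We denote by $\PU_m$ the set of para-unitary Laurent polynomials of degree at most $m$, of the size required by the context.
\end{definition}

\begin{example}[\cite{WPPC,BN}]\label{ex:R}
The para-Hermitian matrix
\[R(z)=\begin{bmatrix}0&1+z^{-1}\\1+z&0\end{bmatrix}\]
has eigenvalues $\pm2\cos(\theta/2)$, which are exchanged after one turn. It has no continuous unitary eigenvector matrix on $S^1$.
\end{example}

A good $U$ is therefore not, in general, a uniform approximation of an eigenvector matrix. This is the first difficulty in the following question.

\begin{question}\label{q}
Given a para-Hermitian $H$, how close to diagonal can $U^PHU$ be made with $U\in\PU_m$?
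\end{question}

\subsection{Trigonometric approximation and entire functions}\label{sec:approx}

We use the following classical facts \cite{akhiezer,DL}. If $P$ has degree at most $m\geq 1$, then $\|P'\|_\infty\le m\|P\|_\infty$ and $\|P(\theta)\|\le e^{m|\im\theta|}\|P\|_\infty$ (Bernstein), and a scalar $P$ satisfies $\|P\|_\infty\le Cm^{1/p}\|P\|_{L^p}$ (Nikolskii). Convolution with a nonnegative kernel of degree $m$ approximates every $1$-Lipschitz function within $C/m$ (Jackson). A periodic scalar function that is analytic and bounded by $B$ for $|\im\theta|<y$ is within $CBe^{-my}$ of a Laurent polynomial of degree $m$ (Akhiezer). A scalar Laurent polynomial that is nonnegative on $S^1$ has the form $bb^P$ (Fej\'er--Riesz). Moreover, a column $v$ of degree at most $m$ with $v^Pv=1$ is the first column of an element of $\PU_m$ \cite[Chapter 14]{vaid}.

We also need the minimum modulus theorem \cite[Chapter I, Theorem 11]{levin}, in the following form. Let $g$ be entire and $B\ge2$, with $|g(\zeta_0)|\ge1/B$ and $|g|\le B$ on the disc of centre $\zeta_0$ and radius $12\ell$. Then $|g|\ge B^{-C}$ on some circle of centre $\zeta_0$ and radius in $[\ell,2\ell]$.

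For $\beta\in C_c^\infty(\R)$ and an integer $k\ge1$, let $\beta_k$ be the operator that multiplies the $j$-th Fourier coefficient by $\beta(j/k)$. Then
\begin{equation}\label{eq:mult}
(\beta_kX)(\theta)=\int_\R\check\beta(s)X(\theta-s/k)\,ds
\end{equation}
for a Schwartz function $\check\beta$. We fix a real even $\alpha\in C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$. The function $\check\alpha$ has integral $1$, and all its other moments vanish.

\subsection{Commutators and logarithms in the unitary group}\label{sec:unitary}

Every $g\in SU(r)$ is a commutator $vwv^*w^*$ of unitary matrices: for diagonal $g$, take a suitable diagonal $v$ and the cyclic shift $w$. Every $g\in SU(r)$ is also $e^{\ii A}$ for a traceless Hermitian $A$ whose eigenvalues satisfy $a_1\le\dots\le a_r\le a_1+2\pi$. We call $A$ a \emph{reduced logarithm}. The $a_j$ are uniquely determined, being the $r$ consecutive terms with sum zero in the increasing list of all arguments of the eigenvalues of $g$. Along a smooth path of length $\eta$ in $SU(r)$, measured in the spectral norm, each $a_j$ changes by at most $\eta$.

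Finally, we need two deeper results; here $\|\cdot\|_F$ is the Frobenius norm and $\|\cdot\|_1$ is the trace norm. The first is the existence of quantum expanders \cite{hastings,pisier}: there is an absolute $N_0$ such that, for every $r$, some $g_1,\dots,g_{N_0}\in SU(r)$ satisfy
\begin{equation}\label{eq:exp}
\sum_j\|g_j^*Zg_j-Z\|_F\ge c\|Z\|_F\qquad\text{whenever }\tr Z=0 .
\end{equation}
(The references treat large $r$. For the finitely many other values, any matrices with scalar commutant will do.) The second is the H\"older continuity of the Mazur map \cite{ricard}: if $f(t)=\operatorname{sign}(t)|t|^{1/2}$ and $A,B$ are Hermitian with $\|A\|_1,\|B\|_1\le1$, then $\|f(A)-f(B)\|_F\le C\|A-B\|_1^{1/2}$. A standard argument combines them into an estimate in the spectral norm.

\begin{lemma}\label{lem:expander}
Every traceless skew-Hermitian $r\times r$ matrix $b$ can be written as $\sum_j(g_jy_jg_j^*-y_j)$, with $y_j$ skew-Hermitian and $\|y_j\|\le C\|b\|$.
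\end{lemma}
\begin{proof}
By duality it suffices to show that $\min_{t\in\R}\|Y-tI\|_1\le C\sum_j\|g_j^*Yg_j-Y\|_1$ for every nonscalar Hermitian $Y$. Shift $Y$ so that $\tr f(Y)=0$, and scale it so that $\|Y\|_1=\|f(Y)\|_F^2=1$. Then \eqref{eq:exp} with $Z=f(Y)$ gives $c\le C\sum_j\|g_j^*Yg_j-Y\|_1^{1/2}$.
\end{proof}

\section{Polynomial eigendecompositions whose degree does not depend on the size}\label{sec:main}

The proof of \eqref{eq:main} has three parts. We first show that a matrix $\diag(u,u^*)$ can be replaced by an exactly para-unitary polynomial, with an error that is controlled in weighted norms. We then write a smooth loop in $SU(s)$ as a product of such matrices, the number of factors being independent of $s$. Finally, we write an approximate eigenvector matrix of $H$ as a product of loops at dyadic scales $\delta$, where a loop that varies at speed $1/\delta$ only mixes eigenvalues at distance $O(\delta)$. The fast factors then need little accuracy, the slow ones need little degree, and both the degrees and the errors form geometric series.

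\subsection{Exact para-unitary approximation of $\diag(u,u^*)$}

\begin{definition}
Let $k\geq 1$ be an integer and $A\ge1$. A norm $\nb\cdot$ on the continuous $r\times r$ functions on $S^1$, equivalent to $\|\cdot\|_\infty$, is $(k,A)$-admissible if, for all $X,Y$ and all $s\in\R$,
\[\nb{XY}\le\nb X\nb Y,\qquad \nb{X^*}=\nb X,\qquad \nb{X(\cdot-s)}\le A(1+k|s|)^A\nb X.\]
\end{definition}

For such a norm, \eqref{eq:mult} and Taylor's formula with integral remainder give
\begin{equation}\label{eq:smooth}
\nb{\beta_kX}\le C\nb X,\qquad \nb{X-\alpha_kX}\le Ck^{-l}\nb{X^{(l)}},
\end{equation}
with constants depending only on $A$, $\beta$ and $l$.

For scalar $u$ and the supremum norm, results like the next lemma follow from the Fej\'er--Riesz theorem, as in quantum signal processing \cite{LC,haah}. Spectral factorization uses a sharp cut at frequency zero, which is not uniformly bounded in our norms. We avoid it by correcting low and high frequencies in two different blocks.

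\begin{lemma}\label{lem:exact}
Let $\nb\cdot$ be $(k,A)$-admissible, and let $u$ be a continuous unitary function with $\nb{uX},\nb{Xu}\le A\nb X$ for all $X$. Suppose that $p$ has degree at most $k$ and $\nb{p-u}\le\eta\le\eta_0$. Then there is $V\in\PU_{6k}$ with $\det V=1$ such that each of the four $r\times r$ blocks of $V-\diag(u,u^*)$ has norm $\nb\cdot$ at most $C\eta$. The constants $\eta_0>0$ and $C$ depend only on $A$.
\end{lemma}
\begin{proof}
The Hermitian function $e=p^*p-I$ has degree at most $2k$, and $\nb e\le C\eta$. Put $\beta(\xi)=(1-\alpha(\xi))\alpha(\xi/8)$ for $\xi>0$ and $\beta(\xi)=0$ for $\xi\le0$, so that $\alpha(\xi)+\beta(\xi)+\beta(-\xi)=1$ on $[-4,4]$. For a para-Hermitian $N$ of degree at most $4k$, define
\[x=-\tfrac12\alpha_kN,\qquad q=-\beta_kN,\qquad \Phi(N)=e+xe+ex+xex+x^2+q^*q .\]
Then $x$ is Hermitian of degree at most $k$, the frequencies of $q$ lie in $[0,4k]$, and $2x+q+q^*=-N$. In particular $\Phi(N)$ is again para-Hermitian of degree at most $4k$. By \eqref{eq:smooth}, if $\eta_0$ is small then $\Phi$ is a contraction of the ball $\nb N\le2\nb e$ in this finite-dimensional space. Let $N$ be its fixed point, and put $a=p(I+x)$ and $b=I+q$. We obtain the exact identity
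\[a^*a+b^*b=2I+2x+q+q^*+\Phi(N)=2I .\]
Hence both factors in
\[V=\left(\begin{bmatrix}a\\b\end{bmatrix}\begin{bmatrix}a\\b\end{bmatrix}^*-I\right)\begin{bmatrix}0&I\\I&0\end{bmatrix}=\begin{bmatrix}ab^*&aa^*-I\\bb^*-I&ba^*\end{bmatrix}\]
are unitary reflections of determinant $(-1)^r$. The degree of $V$ is at most $6k$, and the estimate follows from $\nb{a-u},\nb{b-I}\le C\eta$.
\end{proof}

\subsection{Factorization of a loop into a bounded number of gates}

There are two \emph{pairings} of $\{1,\dots,n\}$, namely $\{1,2\},\{3,4\},\dots$ and $\{2,3\},\{4,5\},\dots$. A pairing with $r$ pairs identifies the span of the paired coordinates with $\C^2\otimes\C^r$. Let $\sigma_1,\sigma_2$ and $\sigma_3=\diag(1,-1)$ be the Pauli matrices, and fix $h_\nu\in U(2)$ with $h_\nu\sigma_3h_\nu^*=\sigma_\nu$ and $h_3=I$.

\begin{definition}
For $u\in U(r)$, the gate $G(u)$ is $(h_\nu\otimes I)\diag(u,u^*)(h_\nu\otimes I)^*$, extended by the identity on the unpaired coordinates. Its type is the choice of the pairing and of $\nu$. It is supported in an interval $J\subseteq\{1,\dots,n\}$ if $u$ acts as the identity on the pairs that are not contained in $J$.
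\end{definition}

There are six types, and $G(e^b)=\exp(\sigma_\nu\otimes b)$. We write $SU(J)$ for the special unitary group of the coordinates in $J$, and $\mathfrak{su}(J)$ for its Lie algebra.

Let $0<\delta\le1$. A smooth matrix function $X$ is \emph{$\delta$-regular} if $\|X^{(l)}\|\le C_l\delta^{-l}$ for all $l\ge0$. A \emph{$\delta$-bump} is a $\delta$-regular unitary function on an arc of length between $c\delta$ and $\delta$, equal to $I$ within distance $c\delta$ of the endpoints. In statements involving these notions, the constants in the conclusion depend only on those in the hypothesis. They never depend on $\delta$ or on the size of the matrices.

The next lemma is in the spirit of the homotopy lemmas for almost commuting unitaries in \cite{BEEK}; we give a direct proof.

\begin{lemma}\label{lem:log}
A $\delta$-bump $\gamma$ with values in $SU(s)$ equals $e^{X_1}e^{X_2}$, where $X_1,X_2$ are $\delta$-regular, traceless, skew-Hermitian, and zero within distance $c\delta$ of the endpoints.
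\end{lemma}
\begin{proof}
Fix $\rho=1/100$ and a much smaller absolute $\eta>0$. Cut the arc into a bounded number of equal pieces, on each of which $\gamma$ has length at most $\eta$, and so that $\gamma=I$ on the first and last piece. Choose a reduced logarithm at each division point. Let $A,B$ be two consecutive ones. We shall join them by a Hermitian path whose exponential stays close to $\gamma$.

After subtracting the same scalar from both, and multiplying $\gamma$ by the corresponding constant, we have $\|A\|\le\pi$, $\|B\|\le\pi+\eta$, $\tr A=\tr B$ and $\|e^{\ii A}-e^{\ii B}\|\le\eta$. Let $E$ be the spectral projection of $A$ for $|t|\ge\pi-\rho$. Choose a smooth $f$ equal to $1$ for $|t|\le\pi-\rho$ and to $0$ for $|t|\ge\pi-\rho/2$. On $[-\pi-\eta,\pi+\eta]$, both $f(t)$ and $tf(t)$ are smooth functions of $e^{\ii t}$. Their Fourier series show that
\[\|f(A)-f(B)\|\le C\eta,\qquad \|Af(A)-Bf(B)\|\le C\eta .\]
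Thus $\|(B-A)f(A)\|\le C\eta$, and so $\|(B-A)(I-E)\|\le C\eta$. Therefore $B$ is within $C\eta$ of $A(I-E)+EBE$. On the range of $E$, it follows that $e^{\ii EBE}$ is within $\rho+C\eta$ of $-I$, so the eigenvalues of $EBE$ are within $2\rho$ of $\pm\pi$. Hence there are Hermitian involutions $S_A,S_B$ of that range such that
\[\wt A=A(I-E)+\pi S_A,\qquad \wt B=A(I-E)+\pi S_B\]
satisfy $\|\wt A-A\|\le\rho$, $\|\wt B-B\|\le3\rho$ and $e^{\ii\wt A}=e^{\ii\wt B}$.

Exponentiate the segments $[A,\wt A]$ and $[\wt B,B]$, and return along $\gamma$. This closed curve stays within $1/2$ of $e^{\ii A}$, so it is contractible. The argument of its determinant changes by $\tr\wt A-\tr\wt B$, which must then vanish. Consequently $S_B=e^YS_Ae^{-Y}$ for a skew-Hermitian $Y$ on the range of $E$ with $\|Y\|\le\pi$. The two segments and the path $A(I-E)+\pi e^{tY}S_Ae^{-tY}$ join $A$ to $B$ as required.

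Restore the scalars, and concatenate these paths with smooth parametrizations that are constant near the junctions. We obtain a $\delta$-regular skew-Hermitian $X_1$ with $\|e^{X_1}-\gamma\|\le1/2$, equal to zero on the first and last piece. Set $X_2=\log(e^{-X_1}\gamma)$. By continuity $\tr X_1+\tr X_2=0$, so subtracting the scalar parts of $X_1$ and $X_2$ does not change $e^{X_1}e^{X_2}$.
\end{proof}

\begin{lemma}\label{lem:linear}
For every interval $J$ there are boundedly many constant matrices $\Gamma_a$, each a product of at most four gates supported in $J$, and a type for each $a$, such that every $X\in\mathfrak{su}(J)$ has the form
\begin{equation}\label{eq:L}
X=\mathcal L(b):=\sum_a\Gamma_a(\sigma_{\nu_a}\otimes b_a)\Gamma_a^*,\qquad\|b_a\|\le C\|X\|,
\end{equation}
with skew-Hermitian $b_a$ supported on the pairs contained in $J$.
\end{lemma}
\begin{proof}
Suppose first that $|J|$ is even, so that $J$ is a union of pairs of one pairing. Write $X=I\otimes b_0+\sum_\nu\sigma_\nu\otimes b_\nu$, where $\tr b_0=0$. Since $I\otimes b_0=\diag(2b_0,0)-\sigma_3\otimes b_0$, Lemma \ref{lem:expander} leaves us with the terms
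\[\diag(g_jy_jg_j^*-y_j,0)=\diag(g_j,I)(\sigma_3\otimes y_j)\diag(g_j,I)^*-\sigma_3\otimes y_j .\]
If $g_j=vwv^*w^*$, Whitehead's identity $\diag(g_j,I)=\diag(v,v^*)\diag(w,w^*)\diag(v^*w^*,wv)$ writes the conjugating matrix as a product of three gates.

The case $|J|=1$ is trivial. Let $J=\{1,\dots,s\}$, up to a shift, with $s\ge3$ odd. Split $X$ into three parts. The first consists of the entries $(1,s)$ and $(s,1)$. The second consists of the other entries of the first row and column, together with $-X_{11}$ in position $(2,2)$, and it lies in $\mathfrak{su}(J\setminus\{s\})$. The remainder lies in $\mathfrak{su}(J\setminus\{1\})$. So does the first part after conjugation by a quarter turn in the coordinates $1,2$, which is a gate. Now apply the even case.
\end{proof}

\begin{proposition}\label{prop:bump}
Let $\gamma$ be a $\delta$-bump on an arc $\arc$ with values in $SU(J)$. Then $\gamma=G_1(u_1)\cdots G_N(u_N)$ on $\arc$, where the gates are supported in $J$, and each $u_a$ is of class $C^2$ on $S^1$, equals $I$ outside $\arc$, and satisfies $\|u_a''\|\le C\delta^{-2}$. The number $N$ and the sequence of types depend only on the constants of the bump.
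\end{proposition}
\begin{proof}
Take $X_1,X_2$ from Lemma \ref{lem:log}. Remove a margin of length $c\delta/2$ from both ends of $\arc$, and rescale the remaining arc to $[0,1]$. Let $\mathfrak A$ be the Banach algebra of $1$-periodic matrix functions with
\[\|X\|_{\mathfrak A}=\sum_{j\in\Z}(1+|j|)^2\|\widehat X(j)\|<\infty,\qquad X(0)=X'(0)=X''(0)=0 .\]
The bounds on four derivatives give $\|X_1\|_{\mathfrak A},\|X_2\|_{\mathfrak A}\le C$.

Equation \eqref{eq:L} can be solved in $\mathfrak A$, with $\|b_a\|_{\mathfrak A}\le C\|X\|_{\mathfrak A}$. Indeed, first solve it for each sine and cosine coefficient of $X$. Then subtract $\sum_{l=0}^2\tau_l\,b^{(l)}(0)$ from the resulting $b$, where $\tau_0,\tau_1,\tau_2$ are fixed real trigonometric polynomials whose $2$-jets at $0$ form the standard basis. This correction lies in the kernel of $\mathcal L$, because $X^{(l)}(0)=0$.

Near zero, the map $F(b)=\log\prod_a\Gamma_a\exp(\sigma_{\nu_a}\otimes b_a)\Gamma_a^*$ takes values in the $\mathfrak{su}(J)$-valued elements of $\mathfrak A$. Its power series shows that $F-\mathcal L$ has Lipschitz constant at most $C\rho$ on the ball of small radius $\rho$. We use the iteration of Graves \cite{graves}: start from $b=0$, and repeatedly add a solution of \eqref{eq:L} whose left-hand side is the residual $X-F(b)$. If $\|X\|_{\mathfrak A}\le c$, the residual is halved at each step, and in the limit $F(b)=X$. Apply this to $X_1/M$ and $X_2/M$, with $M$ a sufficiently large constant. On $[0,1]$, it expresses $\gamma$ as a product of boundedly many factors $\Gamma_aG(e^{b_a})\Gamma_a^*$.

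Extend each $b_a$ by zero outside $[0,1]$, which gives a $C^2$ function. In $\Gamma_a$, replace each constant gate $G(e^y)$, $\|y\|\le\pi$, by $G(e^{\chi y})$, where $\chi$ is a $\delta$-regular cutoff supported in $\arc$ and equal to $1$ on $[0,1]$. Every factor is unchanged on $[0,1]$ and equals $I$ elsewhere. Finally, insert identity gates so that the six types occur cyclically.
\end{proof}

\subsection{Approximate eigenvectors at a prescribed scale}\label{sec:frames}

Let $H$ be para-Hermitian of degree at most $d$, normalized by $\|H\|_\infty=1/d$, and let $0<\delta\le1/d$. Bernstein's inequality gives
\begin{equation}\label{eq:H}
\|H^{(l)}\|_\infty\le\delta^{1-l}\qquad(l\ge1).
\end{equation}
Let $\lambda_1\le\dots\le\lambda_n$ be the ordered eigenvalues and $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$. By Weyl's inequality, $\Lambda$ is $1$-Lipschitz.

A unitary function $T$ is \emph{$\delta$-banded} if $T_{jl}(\theta)=0$ whenever $|\lambda_j(\theta)-\lambda_l(\theta)|>C\delta$. A \emph{$\delta$-block function} on an arc is a $\delta$-regular unitary function that is block diagonal for a fixed partition of $\{1,\dots,n\}$ into intervals, within each of which the eigenvalues differ by at most $C\delta$ throughout the arc. A \emph{$\delta$-layer} is a function on $S^1$ that, on each arc of some partition of $S^1$, is both a $\delta$-block function and a $\delta$-bump.

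A $\delta$-block function can be \emph{cut off}: we can change it on an end portion of length $c\delta$ so that it remains a $\delta$-block function and equals $I$ near that end. To do so, make it constant by a smooth change of parameter, and then follow a block diagonal path $e^{tY}$, $\|Y\|\le\pi$, to the identity. The second part of the next lemma is a version with a parameter of the standard factorization of banded unitary matrices, see e.g. \cite{GNVW}.

\begin{lemma}\label{lem:banded}
Let $T$ be $\delta$-banded.
\begin{enumerate}
\item We have $\|[\Lambda,T]\|\le C\delta$.
\item If $T$ is $\delta$-regular on an arc of length between $c\delta$ and $\delta$, then it is the product of two $\delta$-block functions. If $T$ is a $\delta$-bump, these can be chosen to be $\delta$-bumps.
\item If $T$ is $\delta$-regular on $S^1$, then it is the product of four $\delta$-layers.
\end{enumerate}
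\end{lemma}
\begin{proof}
Fix a point $\theta_0$. For a suitable $w=C\delta$, the matrix $T(\theta)$ is block tridiagonal for $|\theta-\theta_0|\le\delta$, with respect to the possibly empty intervals $J_k=\{j:kw\le\lambda_j(\theta_0)<(k+1)w\}$. The diagonal matrix equal to $kw$ on $J_k$ is within $C\delta$ of $\Lambda$, and its commutator with $T$ has norm at most $2w$. This proves the first part.

Let $P_k$ be the coordinate projection onto $\bigcup_{l\le k}J_l$. Then $P_{k-1}\le TP_kT^*\le P_{k+1}$. Hence $\Pi_k=TP_kT^*-P_{k-1}$ is a $\delta$-regular projection of rank $|J_k|$ on the coordinates $J_k\cup J_{k+1}$. For even $k$, solve Kato's equation $Y_k'=[\Pi_k',\Pi_k]Y_k$ on these coordinates \cite{kato}. With a suitable initial value, the solution is unitary, $\delta$-regular, and satisfies $Y_k(P_k-P_{k-1})Y_k^*=\Pi_k$. Let $Y$ be the direct sum of these $Y_k$. Then $Z=Y^*T$ commutes with $P_k$ for every even $k$, so $Y$ and $Z$ are $\delta$-block functions. If $T$ is a bump, start from $Y=I$ at the left end. Near the right end, $Y$ is a constant $e^X$, where $\|X\|\le\pi$ and $X$ commutes with every $P_k$. Replace $Y$ by $Ye^{-\chi X}$, with $\chi$ a smooth step from $0$ to $1$. Now $Y$ and $Z$ are bumps.

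For the last part, divide $S^1$ into equal arcs of length in $[\delta/2,\delta]$. Factor $T=YZ$ on each arc, and cut off $Y$ and $Z$ in its outer quarters. This defines two layers whose product $T_1$ agrees with $T$ on the middle halves. Then $T_1^*T$ is a $\delta$-banded $\delta$-bump on each arc between consecutive midpoints, and the second part provides two more layers.
\end{proof}

\begin{lemma}\label{lem:frame}
There is a $\delta$-regular unitary function $W$ on $S^1$ whose $j$-th column belongs, for all $j$ and $\theta$, to the spectral subspace of $H(\theta)$ for $[\lambda_j(\theta)-C\delta,\lambda_j(\theta)+C\delta]$.
\end{lemma}
\begin{proof}
We begin with an observation. For $h\in C_c^\infty(\R)$, the function $\sum_{k\in\Z}h(x-k)h(y-k)$ is smooth in the variables $(x-y,y)$, compactly supported in the first and $1$-periodic in the second. Its Fourier expansion gives, for Hermitian $A,B$ and any $N$,
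\begin{equation}\label{eq:doi}
\sum_kh(A-k)\,N\,h(B-k)=\sum_{l\in\Z}\int_\R c_l(s)\,e^{\ii sA}Ne^{\ii(2\pi l-s)B}\,ds,
\end{equation}
with $c_l(s)$ rapidly decreasing in $(l,s)$. Suppose that $\|N\|\le1$ and that $A,B$ depend on a parameter, with bounded derivatives of all positive orders. By Duhamel's formula, all derivatives of \eqref{eq:doi} are then bounded, independently of the size and of $\|A\|,\|B\|$.

Fix $\theta_0$ and put $A(t)=H(\theta_0+\delta t)/\delta$. By \eqref{eq:H}, its derivatives are bounded by $1$. Let $\psi:\R\to\R$ send $(k-\frac14,k)$ to $k-\frac14$ and $[k,k+\frac14)$ to $k+\frac14$ for each $k\in\Z$, and fix all other points. Choose $h\in C_c^\infty(-\frac12,\frac12)$ with $0\le h\le1$ and $h=1$ on $[-\frac14,\frac14]$, and define
\[N=\psi(A(0))-A(0),\qquad M(t)=A(t)+\sum_kh(A(t)-k)\,N\,h(A(t)-k).\]
Then $M(0)=\psi(A(0))$, and $M$ has bounded derivatives. So, for $|t|\le c$, the spectrum of $M(t)$ is at distance at least $1/8$ from $\Z$. Its spectral projection for $(k,k+1)$ is $E_k(t)=\wt h(M(t)-k)$, where $\wt h\in C_c^\infty(0,1)$ equals $1$ on $[\frac18,\frac78]$. Moreover, $M(t)$ commutes with the spectral projections of $A(t)$ for the intervals $[k-\frac12,k+\frac12)$, and $\|M(t)-A(t)\|\le1/4$. Therefore the range of $E_k(t)$ is contained in the spectral subspace of $A(t)$ for $[k-\frac12,k+\frac32]$.

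By \eqref{eq:doi} again, $S(t)=\sum_kE_k(t)E_k(0)$ has bounded derivatives, and $S(0)=I$. After decreasing $c$, the unitary matrix $S(S^*S)^{-1/2}$ has bounded derivatives and maps the range of $E_k(0)$ onto that of $E_k(t)$. Applying it to an ordered orthonormal eigenbasis of $H(\theta_0)$, we get a solution of the problem for $|\theta-\theta_0|\le c\delta$.

Take such local solutions $W_a$ around equally spaced points $\theta_a$, with spacing between $c\delta/2$ and $c\delta$. On $[\theta_a,\theta_{a+1}]$ the function $W_a^*W_{a+1}$ is $\delta$-banded, so it factors as $YZ$ by Lemma \ref{lem:banded}. Cut off $Y$ and $Z$ at the left end, obtaining $\wt Y$ and $\wt Z$, and set $W=W_a\wt Y\wt Z$. This equals $W_a$ near $\theta_a$ and $W_{a+1}$ near $\theta_{a+1}$, and it has the required property with a larger $C$.
\end{proof}

\subsection{Existence and optimality of the decomposition}

We can now answer Question \ref{q} in the worst case.

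\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For all integers $n,d,m\ge1$ and every $n\times n$ para-Hermitian Laurent polynomial $H$ of degree at most $d$, there are $U\in\PU_m$ and a diagonal Laurent polynomial $D$ of degree at most $m$ such that
\[\|H-UDU^P\|_\infty\le C\,\frac dm\,\|H\|_\infty .\]
Moreover, the diagonal entries of $D$ are real and ordered at every point of $S^1$.
\end{theorem}
\begin{proof}
Normalize $H$ as in Subsection \ref{sec:frames} and put $\delta_j=2^{-j}/d$. For every $L\ge1$ we shall construct a para-unitary $U$ with
\begin{equation}\label{eq:goal}
\deg U\le C/\delta_L,\qquad\|HU-U\Lambda\|_\infty\le C\delta_L .
\end{equation}
This suffices. Indeed, take the largest $L$ for which the degree bound does not exceed $m$, or $U=I$ if there is none. Then $\|H-U\Lambda U^*\|_\infty\le C/m$, and we let $D$ be the convolution of $\Lambda$ with Jackson's kernel, which preserves the ordering.

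\emph{Step 1: layers.} Let $W_j$ be given by Lemma \ref{lem:frame} at scale $\delta_j$. We can take $W_0=I$, since $\|H\|_\infty=\delta_0$. At each point, $W_L$ is an ordered eigenvector matrix times a $\delta_L$-banded matrix, so $\|HW_L-W_L\Lambda\|_\infty\le C\delta_L$ by Lemma \ref{lem:banded}. Each $W_{j-1}^*W_j$ is $\delta_j$-regular and $\delta_j$-banded. Hence $W_L$ is a product of $4L$ layers, four for each scale, with the scales decreasing from left to right.

\emph{Step 2: determinants.} Consider one $s\times s$ diagonal block $\gamma$ of a $\delta$-layer on one of its arcs. Write $\det\gamma=e^{\ii\phi}$, where $\phi$ goes from $0$ to $2\pi w$, $w\in\Z$. Since $\ii\phi'=\tr(\gamma^*\gamma')$, the function $\phi/s$ is $\delta$-regular. Choose integers $w_1,\dots,w_s$ with sum $w$ and $|w_l|\le C$, and a smooth step $\chi$ from $0$ to $1$. The diagonal matrix with phases $(\phi-2\pi w\chi)/s+2\pi w_l\chi$ is a $\delta$-bump with the same determinant as $\gamma$. Thus every layer is the product of a layer whose blocks have determinant $1$ and a diagonal layer.

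Move all the diagonal layers to the right end of the product. A layer at scale $\delta_j$ is thereby conjugated by a diagonal matrix whose phases have $l$-th derivatives at most $C_l\sum_{j'\le j}\delta_{j'}^{-l}\le 2C_l\delta_j^{-l}$, for $l\ge1$. So it remains a $\delta_j$-layer, with absolute constants. The diagonal factor at the right end commutes with $\Lambda$, and we discard it.

\emph{Step 3: gates.} Apply Proposition \ref{prop:bump} to all blocks and all arcs of a layer. The sequence of types is always the same, and two of the supports are disjoint either in the indices or in $\theta$. Hence the gates in a given position combine into one gate. We have obtained a product $W=G_1\cdots G_M$ with
\begin{equation}\label{eq:W}
\|HW-W\Lambda\|_\infty\le C\delta_L,
\end{equation}
in which a bounded number of gates belongs to each scale. If $G_a=G(u)$ has scale $\delta_j$, then $\|u''\|_\infty\le C\delta_j^{-2}$. At each point, $u-I$ and $u''$ are block diagonal, and the eigenvalues indexed by both members of the pairs in a nonzero block lie in an interval of length $C\delta_j$. In particular $\|[\Lambda,G_a]\|_\infty\le C\delta_j$.

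\emph{Step 4: polynomials.} For this gate, let $\Lambda_1$ and $\Lambda_2$ be the restrictions of $\Lambda$ to the first and to the second members of the pairs, and define
\[\nb X=\|X\|_\infty+\delta_j^{-1}\max_{b,b'\in\{1,2\}}\|\Lambda_bX-X\Lambda_{b'}\|_\infty .\]
This norm is submultiplicative and invariant under adjoints. Since $\Lambda$ is $1$-Lipschitz, translation by $s$ increases it by a factor at most $1+2|s|/\delta_j$. It is therefore $(k,2)$-admissible for every $k\ge1/\delta_j$. By Step 3, $\nb{u-I}\le C$ and $\nb{u''}\le C\delta_j^{-2}$. Choose
\[k_j=\big\lceil K\,2^{3(L-j)/4}/\delta_j\big\rceil .\]
Then \eqref{eq:smooth} gives $\nb{u-\alpha_{k_j}u}\le CK^{-2}2^{-3(L-j)/2}$. For a large absolute $K$, Lemma \ref{lem:exact} applies. After conjugation by $h_\nu\otimes I$, which only takes linear combinations of the four blocks of the error, it yields $V_a=G_a+E_a\in\PU_{6k_j}$ with
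\begin{equation}\label{eq:E}
\delta_j\|E_a\|_\infty+\|[\Lambda,E_a]\|_\infty\le C\delta_j2^{-3(L-j)/2}=C\delta_L2^{-(L-j)/2}.
\end{equation}

\emph{Step 5: summation.} The degree of $U=V_1\cdots V_M$ is at most $C\sum_jk_j\le C\delta_L^{-1}\sum_j2^{-(L-j)/4}\le C/\delta_L$. Write
\[U-W=\sum_aG_{<a}E_aV_{>a},\qquad G_{<a}=G_1\cdots G_{a-1},\quad V_{>a}=V_{a+1}\cdots V_M .\]
Let $G_a$ have scale $\delta_j$. Summing a geometric series, the commutators of $\Lambda$ with $G_a\cdots G_M$ and with $V_{>a}$ have norm at most $C\delta_j$. Since $G_{<a}=W(G_a\cdots G_M)^*$, \eqref{eq:W} gives $\|HG_{<a}-G_{<a}\Lambda\|_\infty\le C\delta_j$. Therefore $X=G_{<a}E_aV_{>a}$ satisfies
\[\|HX-X\Lambda\|_\infty\le C\delta_j\|E_a\|_\infty+\|[\Lambda,E_a]\|_\infty .\]
By \eqref{eq:E} these bounds add up to at most $C\delta_L$. Together with \eqref{eq:W}, this proves \eqref{eq:goal}.
\end{proof}

The matrix of Example \ref{ex:R} shows that the dependence on both $d$ and $m$ is optimal, even if $D$ is allowed to be any diagonal function.

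\begin{proposition}\label{prop:lower}
Let $d$ be odd and $H(z)=R(z^d)$, so that $\|H\|_\infty=2$. For every $U\in\PU_m$ and every diagonal $D$,
\[\|H-UDU^P\|_\infty\ge\frac{\sqrt2}{\pi}\,\frac{d}{2m+d}.\]
\end{proposition}
\begin{proof}
Put $M=2m+d$ and $\mu=2\cos(d\theta/2)$. Suppose that the error $e$ satisfies $2M^2e^2<(2d/\pi)^2$. Let $f=(U^PHU)_{11}$ and $g=|(U^PHU)_{12}|^2$. Then $f^2+g=\mu^2$ and $0\le g\le e^2$, so $|g''|\le4M^2e^2$ by Bernstein's inequality. At each of the $d$ zeros of $\mu$ in a period, we have $f=g=g'=0$ and $(f')^2=d^2-g''/2>0$. As $d$ is odd and $f$ is periodic, $f$ has a further zero $\theta_1$. If $t>0$ is its distance from the zeros of $\mu$, then $(2dt/\pi)^2\le\mu(\theta_1)^2=g(\theta_1)\le2M^2e^2t^2$, a contradiction.
\end{proof}

\begin{remark}
The ordering of $D$ in Theorem \ref{thm:main} is the property called spectral majorization in \cite{SBR2,SMD}. The proof uses the degree of $H$ only to bound its derivatives. By Cauchy's estimates, it also applies to a para-Hermitian $H$ that is analytic, with $\|H\|\le B$, in a strip $|\im\theta|<y\le1$. The error is then at most $CB/(ym)$, again for every size.
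\end{remark}

\section{Application to the approximation of unitary loops}\label{sec:loops}

The determinant of an element of $\PU_m$ is a monomial, so it is natural to approximate loops of determinant $1$. No smoothness is assumed in this section, and constants may depend on $n$. The main step concerns one column. We make it an exact unit vector by changing its last entry with the Fej\'er--Riesz theorem, while keeping the zeros of that entry near the circle. The change is then essentially a phase that extends analytically to a wide strip, and Lemma \ref{lem:exact} removes it.

\begin{lemma}\label{lem:column}
Let $n\ge2$, let $v:S^1\to\C^n$ be continuous with $\|v\|=1$, and let $p$ have degree at most $m\geq1$, with $\|v-p\|_\infty\le\varepsilon$ for some $\varepsilon>0$. Then there is $Y\in\PU_{Cm}$ with $\det Y=1$ and $\|Yv-e_1\|_\infty\le C\varepsilon$.
\end{lemma}
\begin{proof}
We may assume that $\varepsilon$ is small. The determinant can be corrected at the end, by multiplying the last row by a monomial.

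\emph{Step 1: the last entry is often large.} Multiply $v$ and $p$ by $\diag(1,z^{4m},\dots,z^{4(n-1)m})$, and then by a constant unitary matrix with last row $n^{-1/2}(1,\dots,1)$. The new last entry $b$ of $p$ determines the old entries, through $p_j=\sqrt n\,\alpha_{2m}(z^{-4(j-1)m}b)$. At each point some $|p_j|$ is at least $1/(2\sqrt n)$, and $|b|\le2$. By \eqref{eq:mult}, every interval of length $C/m$ therefore contains a point where $|b|\ge c$. We replace $m$ by $4nm$, work with the new vectors, and write
\[p=\begin{bmatrix}a\\b\end{bmatrix},\qquad g=bb^P,\qquad L=\log(1/\varepsilon),\qquad\ell=L/(8m).\]

Since $L$ is large, there is a discrete periodic set of real points with gaps at most $\ell/16$ on which $|g|\ge c$. Apply the minimum modulus theorem around these points, and take the upper envelope of the resulting circles. This gives a periodic curve $\Gamma$ on which $|g|\ge e^{-CL}$. It is the graph of a function with bounded slope and with values in $[0.9\,\ell,2\ell]$. Using $\ell/8$ instead of $\ell$, we obtain a second such curve $\Gamma'$, with heights in $[\ell/10,\ell/4]$. The same lower bound holds on the complex conjugate curves.

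\emph{Step 2: interpolation at the zeros of $g$.} On $\R$ we have $|1-p^Pp|\le3\varepsilon$, so $|1-p^Pp|\le3\varepsilon^{1/2}$ for $|\im\theta|\le2\ell$. Thus $f=(p^Pp)^{-1/2}$ is analytic there. For an integer $M\geq m$, put
\[K(w)=\frac{e^{\ii(M+1)w}(1-e^{\ii Mw})}{M(1-e^{\ii w})^2}.\]
Modulo $2\pi$, its only pole is a simple one at $0$, with residue $\ii$. Hence $K(w)+K(-w)$ is a trigonometric polynomial, of degree at most $2M$. Between $\bar\Gamma$ and $\Gamma$, define the analytic function
\[h(\theta)=\frac1{2\pi}\int_\Gamma\frac{f(\zeta)}{g(\zeta)}K(\zeta-\theta)\,d\zeta+\frac1{2\pi}\int_{\bar\Gamma}\frac{f(\zeta)}{g(\zeta)}K(\theta-\zeta)\,d\zeta,\]
where both integrals run from left to right over one period. It is real on $\R$. Replacing $K(\theta-\zeta)$ by $-K(\zeta-\theta)$ changes $h$ by a trigonometric polynomial of degree at most $2M$. The residue theorem then shows that $h-f/g$ is a rational function of $z$, with poles of order at most $2M$ at $0$ and $\infty$, and with its other poles cancelled by $g$. Therefore
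\[s=f-gh\]
is a Laurent polynomial of degree at most $2M+2m$, real on $S^1$. For $|\im\theta|\le\ell/2$, the arguments $w$ of $K$ have imaginary part at least $\ell/3$, and the integrals of $|1-e^{\ii w}|^{-2}$ are at most $C(1+1/\ell)\le CM$. Hence $|h|\le Ce^{CL-M\ell/3}\le\varepsilon^2$ in this strip, if $M$ is a large constant times $m$.

\emph{Step 3: an exact unit vector.} From $a^Pa=f^{-2}-g$ we get
\[1-s^2a^Pa=g\rho,\qquad\rho=s^2+h(f+s)/f^2 .\]
In the strip $|\im\theta|\le\ell/2$ we have $|g|\le4\varepsilon^{-1/8}$, and so $|\rho-1|\le C\varepsilon^{1/2}$. On $\R$, both $|s-1|$ and $|\rho-1|$ are at most $C\varepsilon$. Thus $g\rho$ is a nonnegative Laurent polynomial, with the same zeros as $bb^P$ in the strip. Let $b_0$ be the polynomial whose roots are the zeros of $b$ in the strip, and apply the Fej\'er--Riesz theorem to $g\rho/(b_0b_0^P)$. We obtain $g\rho=\wt b\,\wt b^P$, where $\wt b$ has degree at most $Cm$ and the same zeros as $b$ in the strip.

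The function $u=\wt b/(b\sqrt\rho)$ is analytic in the strip and satisfies $uu^P=1$. On $\Gamma'$ and its conjugate we have $|b|\ge e^{-CL}$ and $|\wt b|\le e^{CL}$. The maximum principle and $u^{-1}=u^P$ give $\big|\log|u|\big|\le CL$ for $|\im\theta|\le\ell/10$. If $u$ has winding number $\nu$, the mean of $\log|u|$ at height $y$ is $-\nu y$, so $|\nu|\le Cm$. Multiplying $\wt b$ by $z^{-\nu}$, we may assume that $\nu=0$. Then $u=\omega^n$, where $\omega$ is periodic, unimodular on $\R$, and analytic and bounded by $e^{CL}$ for $|\im\theta|\le\ell/10$. The polynomial vector
\[\wt v=\begin{bmatrix}sa\\\wt b\end{bmatrix}=\diag(1,\dots,1,\omega^n)\,v+O(\varepsilon)\]
has norm exactly $1$ on $S^1$. Hence $Y_0\wt v=e_1$ for some $Y_0\in\PU_{Cm}$.

\emph{Step 4: removing the phase.} We now have
\[\diag(\omega,\omega^{-1},1,\dots,1)\;Y_0\;\diag(\omega^{-1},\dots,\omega^{-1},\omega^{n-1})\,v=e_1+O(\varepsilon).\]
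Together, the two diagonal factors consist of $n$ copies of $\diag(\omega,\omega^{-1})$, placed in coordinate planes. By Akhiezer's estimate, $\omega$ is within $\varepsilon$ of a Laurent polynomial of degree $CL/\ell\le Cm$. Lemma \ref{lem:exact}, with the supremum norm, replaces each copy by an element of $\PU_{Cm}$ with error $C\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:loops}
For every $n$ there is a constant $C_n$ with the following property. Let $U:S^1\to SU(n)$ be continuous, and let $P$ be any $n\times n$ Laurent polynomial of degree at most $m\geq1$. Then there is $V\in\PU_{C_nm}$ with $\det V=1$ and
\[\|U-V\|_\infty\le C_n\|U-P\|_\infty .\]
\end{theorem}
\begin{proof}
Let $\varepsilon=\|U-P\|_\infty$. We may assume that $\varepsilon$ is positive and small, and we use induction on $n$, the case $n=1$ being trivial. Apply Lemma \ref{lem:column} to the first column of $U$. Since $YU$ is unitary, it is within $C\varepsilon$ of $\diag(1,B)$, where $B$ is its lower right block. Take the unitary polar factor of $B$, and divide it by the $(n-1)$-th root of its determinant that is close to $1$. This is a continuous loop in $SU(n-1)$ within $C\varepsilon$ of $B$, and hence of the corresponding block of $YP$. By induction it is within $C\varepsilon$ of some $V_1\in\PU_{Cm}$ of determinant $1$. Take $V=Y^P\diag(1,V_1)$.
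\end{proof}

Classical direct theorems now transfer to para-unitary polynomials. In particular, Jackson's theorem removes both the loss in the exponent and the restriction $a>1$ from the result of \cite{OS2}.

\begin{corollary}\label{cor:jackson}
If $U:S^1\to SU(n)$ has H\"older--Zygmund smoothness $a>0$, then its distance from $\PU_m$ is $O(m^{-a})$. If $U$ is analytic, the distance is $O(e^{-cm})$ for some $c>0$.
\end{corollary}

\section{Application to the convergence rate for a given para-Hermitian matrix}\label{sec:rate}

Now fix a para-Hermitian $H$ that is analytic on $S^1$; constants may depend on $H$. Denote the off-diagonal part of a matrix by $\off$, and define
\[e_{m,p}(H)=\min_{U\in\PU_m}\|\off(U^PHU)\|_{L^p},\qquad1\le p\le\infty .\]
The case $p=2$ corresponds to the off-diagonal energy used in \cite{SBR2,SMD}. Here no ordering of the diagonal is imposed.

\begin{definition}
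A periodic labelling is a list $\nu_1,\dots,\nu_n$ of continuous functions on $S^1$ that gives the eigenvalues of $H$, with multiplicities, at every point. We define $\kappa(H)$ as the supremum of the integers $k\geq1$ for which there is a periodic labelling of class $C^{k-1}$.
\end{definition}

The ordered eigenvalues show that $\kappa(H)\ge1$. Let $\mathcal Z\subset S^1$ be the finite set where two nonidentical branches $\mu_j$ of Theorem \ref{thm:rellich} meet. Between consecutive points of $\mathcal Z$, a labelling is a permutation of the branches. It is of class $C^{k-1}$ precisely when it only switches between branches whose difference vanishes to order at least $k$. So $\kappa(H)$ is determined by finitely many orders of contact, and it is infinite exactly when the eigenvalues can be chosen analytic on $S^1$.

\begin{lemma}\label{lem:upper}
If $\kappa=\kappa(H)$ is finite, then $e_{m,p}(H)\le Cm^{-\kappa-1/p}$.
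\end{lemma}
\begin{proof}
Let $N=\diag(\nu_1,\dots,\nu_n)$ be a periodic labelling of class $C^{\kappa-1}$. Near $\theta_a\in\mathcal Z$, take an analytic eigenvector matrix $Q_a$ ordered according to $N$ on the left of $\theta_a$. Group the indices according to the Taylor polynomial of degree $\kappa-1$ of $\nu_j$ at $\theta_a$, and let $\mathcal G_a$ be the product of the special unitary groups of these classes. Writing $|\theta-\theta_a|$ for the distance on the circle, we have
\begin{equation}\label{eq:comm}
\|[N(\theta),X]\|\le C|\theta-\theta_a|^\kappa\|X-I\|\qquad(X\in\mathcal G_a).
\end{equation}
The switch at $\theta_a$ preserves the classes. So there is a signed permutation matrix $e^{L_a}$, with $L_a$ in the Lie algebra of $\mathcal G_a$, such that $Q_ae^{L_a}$ is ordered according to $N$ on the right of $\theta_a$.

Between consecutive points of $\mathcal Z$, two eigenvector matrices for $N$ differ by a function with values in a fixed product of unitary groups, which is connected. Hence there is a unitary $W$ with $HW=WN$ that is smooth outside $\mathcal Z$, equals $Q_a$ just before $\theta_a$, and equals $Q_ae^{L_a}$ just after it. Choose functions $\psi_a$ with disjoint supports, smooth outside $\theta_a$, equal to $0$ just before $\theta_a$ and to $1$ just after it. Then $W_0=W\prod_ae^{-\psi_aL_a}$ is smooth on $S^1$. Multiplying $W$ by a smooth unimodular scalar, we can make $\det W_0$ a monomial. Factor this monomial out of one column and apply Corollary \ref{cor:jackson}. We get $V_0\in\PU_{Cm}$ with $\|V_0-W_0\|_\infty\le Cm^{-\kappa-1}$.

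After a constant conjugation in $\mathcal G_a$, the function $e^{\psi_aL_a}$ is a product of at most $n$ matrices $\diag(e^{\ii t\psi_a},e^{-\ii t\psi_a})$, $t\in\R$, each acting within one class. Smooth the jump of $\psi_a$ over an interval of length $1/m$, and call $u$ the resulting modification of $e^{\ii t\psi_a}$. The norm
\[\nb X=\sup_\theta\,(1+m|\theta-\theta_a|)^{\kappa+2}|X(\theta)|\]
is $(k,\kappa+2)$-admissible for $k\ge m$, and $\nb{u^{(\kappa+2)}}\le Cm^{\kappa+2}$. By \eqref{eq:smooth}, Lemma \ref{lem:exact} applies with $k$ a large constant times $m$. It gives $V_a\in\PU_{Cm}$, with values in $\mathcal G_a$, such that $X_a=e^{-\psi_aL_a}V_a$ satisfies
\[\|X_a(\theta)-I\|\le C(1+m|\theta-\theta_a|)^{-\kappa-2}.\]
Since the supports are disjoint, $U=V_0\prod_aV_a=W\prod_aX_a+O(m^{-\kappa-1})$. Now \eqref{eq:comm} yields
\[\|U^*HU-N\|\le Cm^{-\kappa-1}+Cm^{-\kappa}\sum_a(1+m|\theta-\theta_a|)^{-2}.\]
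The right-hand side has $L^p$ norm $O(m^{-\kappa-1/p})$, and $U\in\PU_{Cm}$. Rescaling $m$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $k\ge1$ be an integer. If $e_{m,p}(H)=o(m^{-k-1/p})$ along a subsequence, then $H$ has a periodic labelling of class $C^k$.
\end{lemma}
\begin{proof}
Let $U$ attain $e_{m,p}(H)$, and replace $H$ by its Fourier truncation $H_m$ of degree $m$, at an exponentially small cost. By Nikolskii's inequality, $\off(U^PH_mU)$ is uniformly $o(m^{-k})$. The diagonal entries $d_1,\dots,d_n$ of $U^PH_mU$ have degree at most $3m$. By Weyl's inequality, at each point they match the eigenvalues of $H$, in some order, within $\varepsilon_m=o(m^{-k})$.

Remove a small fixed neighbourhood of $\mathcal Z$. For large $m$, each $d_j$ follows a single branch on each remaining arc, by continuity. Passing to a subsequence, this branch is independent of $m$, and we obtain a labelling on $S^1\setminus\mathcal Z$. Fix $j$ and a point of $\mathcal Z$, say $\theta=0$, and let $\mu^-,\mu^+$ be the branches followed by $d_j$ on its two sides. We must show that $\mu^+-\mu^-=O(\theta^{k+1})$. Suppose instead that $\mu^+-\mu^-\sim a\theta^l$, with $a\ne0$ and $0\le l\le k$.

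Near $0$, two branches with different Taylor polynomials of degree $k$ are at least $c|\theta|^k$ apart. For $|\theta|\ge1/m$ this is much larger than $\varepsilon_m$. By continuity again, for a small fixed $\rho$,
\[|d_j(\theta)-\mu^\pm(\theta)|\le C|\theta|^{k+1}+\varepsilon_m\qquad(1/m\le\pm\theta\le\rho).\]
Let $\tau$ be a fixed trigonometric polynomial with $\tau-\mu^-=O(\theta^{k+1})$, and put
\[f_m(x)=m^l\,(d_j-\tau)(x/m)\,(\sin x/x)^l .\]
These entire functions have exponential type at most $3+l$ for large $m$. Each is bounded on $\R$, and they are uniformly bounded on $\R\setminus[-1,1]$. They tend to $0$ for $x\le-1$ and to $a\sin^lx$ for $x\ge1$. In particular $M_m=\sup_\R|f_m|\ge c$. We have $|f_m(x)|\le M_me^{(3+l)|\im x|}$, so a subsequence of $f_m/M_m$ converges locally uniformly to an entire function. The limit vanishes for $x\le-1$, and hence everywhere. The behaviour for $x\ge1$ forces $M_m\to\infty$. But then $M_m$ is attained in $[-1,1]$, and the limit cannot be zero.
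\end{proof}

\begin{theorem}\label{thm:rate}
Let $H$ be para-Hermitian and analytic on $S^1$, let $\kappa=\kappa(H)$, and let $1\le p\le\infty$. There are constants $c,C>0$, depending on $H$ and $p$, such that the following holds for all $m\geq1$.
\begin{enumerate}
\item If the eigenvalues of $H$ can be chosen analytic on $S^1$, then $e_{m,p}(H)\le Ce^{-cm}$.
\item Otherwise $\kappa$ is finite, and $c\,m^{-\kappa-1/p}\le e_{m,p}(H)\le C\,m^{-\kappa-1/p}$.
\end{enumerate}
\end{theorem}
\begin{proof}
In the first case, \cite[Theorem 3.3]{BN} provides an analytic para-unitary eigenvector matrix. Divide its first column by its determinant and apply Corollary \ref{cor:jackson}. In the second case, the upper bound is Lemma \ref{lem:upper}. There is no periodic labelling of class $C^\kappa$, so Lemma \ref{lem:lower} gives the lower bound for large $m$. It extends to all $m$ because $e_{m,p}(H)$ is nonincreasing.
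\end{proof}

\begin{example}
Every value of $\kappa$ occurs. The matrix $H=(\sin\theta)^{k-1}R$ has degree $k$ and eigenvalues $\pm2(\sin\theta)^{k-1}\cos(\theta/2)$. A periodic labelling must switch between them an odd number of times, and their highest order of contact is $k$, at $\theta=\pi$. Hence $\kappa(H)=k$. For $R$ itself, the best uniform error has order $m^{-1}$ and the best off-diagonal energy $e_{m,2}(R)^2$ has order $m^{-3}$.
\end{example}

\section{Conclusions}\label{sec:concl}

We have shown that a para-Hermitian Laurent polynomial of degree $d$ can be diagonalized with relative error $\varepsilon$ by an exactly para-unitary polynomial of degree $O(d/\varepsilon)$, uniformly in its size, and that this order is optimal. For a fixed analytic matrix, the necessary degree is $O(\log(1/\varepsilon))$ when Rellich's decomposition can be chosen periodic, and it has exact order $\varepsilon^{-1/\kappa}$ otherwise. We have also shown that para-unitarity costs only constant factors in the approximation of loops in $SU(n)$.

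We have not optimized the constants, and the proofs do not show that existing algorithms attain these rates. Our para-unitary factors have complex coefficients even when $H$ has real ones. We leave open the real case, the analogue of Theorem \ref{thm:main} for the singular value decomposition, and whether the constant in Theorem \ref{thm:loops} can be made independent of $n$.

\end{document}
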